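\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[A short proof of the bidirectional NLS approximation]
{A short proof of the bidirectional NLS approximation for the
one-dimensional Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Lu and Pu showed that the sum of two counter-propagating wave packets,
whose envelopes solve independent nonlinear Schr\"odinger (NLS) equations,
approximates a solution of the ion Euler-Poisson system with error
$\OO(\eps^{3/2})$ for times of order $\eps^{-2}$. We give a short,
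self-contained proof of this theorem. Rather than construct an accurate
approximate solution and prove its stability, we show directly that the exact
solution stays concentrated at the carrier wave number. This takes a single
energy estimate, with a fixed differential operator whose symbol vanishes at
that wave number. The proof also lowers the regularity required of the
envelopes from $H^6$ to $H^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The Euler-Poisson system for ions models a plasma in which the electrons
follow the Boltzmann relation. Let $1+\rho$ be the ion density, $v$ the ion
velocity and $\phi$ the electric potential. In one dimension, with isothermal
pressure and normalized constants, the system reads
\begin{equation}\label{EP}
\begin{cases}
\partial_t\rho+\partial_x\big((1+\rho)v\big)=0,\\
\partial_tv+v\partial_xv+\partial_x\ln(1+\rho)+\partial_x\phi=0,\\
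\partial_x^2\phi=e^{\phi}-1-\rho.
\end{cases}
\end{equation}
Small disturbances of the rest state obey the dispersion relation
\begin{equation}\label{disp}
\omega(k)=kq(k),\qquad q(k)=\sqrt{\frac{2+k^2}{1+k^2}}.
\end{equation}

In three dimensions, small irrotational solutions are global \cite{GP11}. In
one dimension, long waves are governed by the Korteweg-de Vries equation
\cite{GP14}, and modulated wave packets by the NLS equation. The NLS
approximation is easy to justify when the nonlinearity is cubic \cite{KSM}.
Nonresonant quadratic terms in a semilinear system can be removed by a
normal-form transformation \cite{Kal,Sh}. For \eqref{EP} there are two further
obstacles. First, $\omega(0)=0$, so long waves resonate with the carrier. The
usual remedy is to rescale the error by an $\eps$-dependent Fourier weight and
to make two successive transformations \cite{S98,DS}. Second, the quadratic
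terms are quasilinear, so these transformations lose derivatives. The usual
remedy is a modified energy \cite{HITW,D17,DH,CW}.

Liu and Pu \cite{LP} combined these tools to treat one wave packet for
\eqref{EP}. Liu, Lu and Pu \cite{LLP} then treated two packets that move in
opposite directions. Their proof builds an approximate solution through order
$\eps^5$, with a hierarchy of interaction terms. It then uses the Fourier
weight, two transformations at low frequencies, and a twice modified energy.
The purpose of the present paper is to give a simpler proof of their theorem.

Fix $k_0>0$ and put $\omega_0=\omega(k_0)$ and $c_g=\omega'(k_0)$. For
$j\in\{\pm1\}$ let
\[
\theta=\eps^2t,\qquad X=\eps x,\qquad X_j=\eps(x+jc_gt),\qquad
E_j=e^{i(k_0x+j\omega_0t)}.
\]
The bidirectional NLS approximation is
\begin{equation}\label{ansatz}
U_{NLS}=\sum_{j=\pm1}\eps A_j(X_j,\theta)E_j
\begin{pmatrix}1\\-jq(k_0)\end{pmatrix}+\cc,
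\end{equation}
where the envelopes solve the independent equations
\begin{equation}\label{NLS}
\partial_\theta A_j=-\frac{ij}{2}\omega''(k_0)\partial_X^2A_j
+i\gamma_j|A_j|^2A_j,\qquad j=\pm1.
\end{equation}
The real constants $\gamma_j=\gamma_j(k_0)$ are those of the usual multiple
scale expansion, and are given in \eqref{gamma}. Our $A_1$ and $A_{-1}$ are
called $A$ and $B$ in \cite{LLP}.

\begin{theorem}\label{main}
Let $s\ge3$ be real and let $k_0,C_1,T_0>0$. There are $C_2,\eps_0>0$ with the
following property. If $A_{\pm1}\in C([0,T_0],H^s(\R,\mathbb C))$ solve
\eqref{NLS} and
\[
\sup_{\theta\in[0,T_0]}\|A_{\pm1}(\cdot,\theta)\|_{H^s}\le C_1,
\]
then for each $\eps\in(0,\eps_0)$ the system \eqref{EP} has a solution
$(\rho,v)\in C([0,T_0/\eps^2],H^s(\R,\R^2))$ such that
\[
\sup_{t\in[0,T_0/\eps^2]}
\left\|\begin{pmatrix}\rho\\v\end{pmatrix}-U_{NLS}\right\|_{H^s}
\le C_2\eps^{3/2}.
\]
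\end{theorem}

For $s\ge6$ this is \cite[Theorem 1.1]{LLP}. We use no result of \cite{LP} or
\cite{LLP}. Apart from elementary Fourier analysis, the only outside input is
local existence for symmetric hyperbolic systems.

Several ingredients of the proof are known. Normal forms, and their use inside
an energy, come from the works cited above. Our higher harmonics are found as
in the parametrization method for invariant manifolds \cite{CFL}. Babin and
Figotin \cite{BF} studied the persistence of Fourier concentration for
semilinear systems. Ifrim and Tataru \cite{IT} gave a short proof of the NLS
approximation, with $H^3$ envelopes, for deep gravity waves, starting from
cubic energy estimates for that system. The fact that packets with different
group velocities interact mainly through a small phase shift is also
classical; see \cite{PW,CCSU} and the correctors of \cite{LLP}.

What we add is the choice of the quantity to be estimated. It vanishes at the
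carrier wave number, and therefore sees neither the NLS dynamics nor the
resonance with long waves. As a result we need no higher order amplitude
equations, no $\eps$-dependent weight, and no separate treatment of low
frequencies.

\medskip
\textbf{Notations}. We write
$\widehat f(k)=\frac1{2\pi}\int f(x)e^{-ikx}dx$, $D=-i\partial_x$ and
$\langle k\rangle=(1+k^2)^{1/2}$. The norm and inner product of $L^2$ are
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. In an evolution equation,
$\OO(a)$ stands for a term whose $L^2$ norm is $\lesssim a$. Implicit constants
depend only on $s,k_0,C_1,T_0$, and $\eps$ is small in terms of these. The
indices $j,p,r$ range over $\{\pm1\}$. We fix an even integer
$m\ge\max(s,4)$.

Section 2 outlines the argument. Section 3 diagonalizes the system and
identifies the NLS coefficients, and Section 4 constructs the higher
harmonics. Section 5 reduces the theorem to two estimates, which are proved in
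Sections 6 and 7.

\section{\textbf{The basic ideas}}

In suitable variables, \eqref{EP} has the form
$\partial_tu=\Lambda u+Q(u,u)+\cdots$ with $\Lambda$ skew-adjoint. Let $P$ be
the Fourier projection onto a small fixed neighborhood of $\pm k_0$. We split
the \emph{exact} solution as
\[
u=z+\Phi(z)+R,\qquad z=Pu,
\]
where the polynomial $\Phi(z)$ contains the mean flow and the higher harmonics
forced by $z$. Thus $R$ has no Fourier modes near $\pm k_0$. We estimate
\begin{equation}\label{L}
W=L(z+R),\qquad L=w(D),\qquad w(k)=(k^2-k_0^2)^2\langle k\rangle^{m-4}.
\end{equation}
The bound $\|W\|\lesssim\eps^{5/2}$ says both that $z$ is a wave packet of
spectral width $\eps$ and that $\|R\|_{H^m}\lesssim\eps^{5/2}$. Three
observations make this bound easy to propagate.
\begin{itemize}
\item After $L$ is applied, the cubic terms in $z$ near $\pm k_0$ have size
$\eps^2\|Lz\|$. Gronwall's inequality absorbs them, together with the
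interaction between the two packets that they contain.
\item In $LQ(z,R)=Q(Lz,R)+\big(LQ(z,R)-Q(Lz,R)\big)$, the first term is
quadratic in $W$ and is harmless. The symbol of the second vanishes when $R$
has wave number zero, which cancels the resonance.
\item In terms of the logarithm of the density, the only quasilinear term is
the scalar transport $v\partial_x$. Its contributions to the energy are handled
by integration by parts.
\end{itemize}
Once $R$ is known to be this small, $z$ solves a closed cubic equation with an
error that we can afford. Comparison with \eqref{NLS} then needs only $L^2$
estimates.

\section{\textbf{Reformulation and formal derivation of the NLS equations}}

\subsection{\textbf{Multilinear multipliers}}
An $n$-linear multiplier $M$ with symbol $\mu$ is defined by
\[
\widehat{M_j(f^1,\dots,f^n)}(k)=\sum_{p_1,\dots,p_n}\int_{k_1+\dots+k_n=k}
\mu^j_{p_1\dots p_n}(k_1,\dots,k_n)\prod_{i=1}^n\widehat{f^i_{p_i}}(k_i).
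\]
We write $M(f)=M(f,\dots,f)$, and take the symbol of such an expression to be
symmetric in the pairs $(p_i,k_i)$. Parity of a symbol refers to changing the
signs of all the $k_i$ at once. Real even symbols and imaginary odd symbols
preserve real-valuedness.

A wave packet has size $\eps^{1/2}$ in $H^m$ but only $\eps$ in the norm
\[
\|f\|_*=\inf\big\{\|f'\|_{H^m}+\|\langle k\rangle^m\widehat{f''}\|_{L^1}:
f=f'+f''\big\}.
\]
This norm controls $\|f\|_{W^{m-1,\infty}}$, and bounded Fourier multipliers
act boundedly on it. Young's inequality, the algebra property of $H^m$, and
Leibniz's rule give
\begin{align}
\|M(f^1,\dots,f^n)\|_{H^\sigma}&\le C^n\sup|\mu|\,\|f^1\|_{H^\sigma}
\prod_{i\ge2}\|f^i\|_*,\qquad \sigma\in\{0,m\},\label{multi}\\
\|[L,g]\partial_xf\|&\lesssim\|g\|_*\|f\|_{H^m}.\label{comm}
\end{align}
For \eqref{comm}, recall that $L$ is a differential operator of order $m$. If
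$\widehat f$ is supported in a fixed compact set, then
$\|f\|_{H^m}\lesssim\|f\|$ and
$\|f\|_*\lesssim\|\widehat f\|_{L^1}\lesssim\|f\|$. We use this without
comment.

\subsection{\textbf{Reformulation}}
Put $h=\ln(1+\rho)$. Then \eqref{EP} becomes
\begin{equation}\label{log}
\begin{gathered}
\partial_th+v\partial_xh+\partial_xv=0,\qquad
\partial_tv+v\partial_xv+\partial_xh+\partial_x\phi=0,\\
\phi=\langle D\rangle^{-2}\big((e^h-1)-(e^\phi-1-\phi)\big).
\end{gathered}
\end{equation}
We solve the last equation by a power series $\phi=\sum_{n\ge1}\phi_n(h)$,
starting with
\[
\phi_1=\langle D\rangle^{-2}h,\qquad
\phi_2=\tfrac12\langle D\rangle^{-2}(h^2-\phi_1^2).
\]
By induction, $\phi_n$ has a smooth real even symbol bounded by
$y_n\langle k\rangle^{-2}$, where $y=\sum y_nx^n$ solves the scalar equation
$y=(e^x-1)+(e^y-1-y)$. The analytic implicit function theorem gives
$y_n\le C^n$. By \eqref{multi}, $h\mapsto\partial_x\phi$ maps a small ball of
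$H^m$ boundedly into $H^{m+1}$ and is Lipschitz there for the $L^2$ norm.

So \eqref{log} is a symmetric hyperbolic system with a semilinear smoothing
term, and the classical local theory \cite{Kato} applies in the following
form. There is $r_0>0$ such that every datum in $H^{m+1}$ with $H^m$ norm less
than $r_0$ has a unique local solution in $C_tH^{m+1}\cap C^1_tH^m$, which can
be continued as long as its $H^m$ norm stays below $r_0$.

Define $u=(u_1,u_{-1})$ by
\begin{equation}\label{diag}
h=u_1+u_{-1},\qquad v=v(u)=-q(D)(u_1-u_{-1}).
\end{equation}
Substituting $u_j=\frac12(h-jq(D)^{-1}v)$ in \eqref{log}, we find
\begin{equation}\label{sys}
\partial_tu=\Lambda u+N(u),\qquad (\Lambda u)_j=ij\omega(D)u_j,\qquad
N(u)=-v(u)\partial_xu+S(u),
\end{equation}
where, with $q=q(D)$, the $j$-th component of $S(u)$ is
\[
\frac j2\Big(\tfrac12(q^{-1}-1)\partial_x(v^2)-v\,(q^{-1}-1)\partial_xv
+q^{-1}\partial_x(\phi-\phi_1)\Big).
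\]
The symbol of $(q^{-1}-1)\partial_x$ is bounded. Hence $S=\sum_{n\ge2}S_n$,
where $S_n$ is an $n$-linear multiplier whose symbol is smooth, imaginary, odd,
and bounded by $C^n$.

Let $Q$ be the symmetric bilinear form with $Q(u,u)=-v(u)\partial_xu+S_2(u)$.
Its symbol is $ib$, where, with $k=\xi+l$,
\begin{equation}\label{b}
b^j_{pr}(\xi,l)=\frac{pq(\xi)l+rq(l)\xi}{4}
+\frac{jk}{4q(k)}\Big(pr\,q(\xi)q(l)+\frac1{\langle k\rangle^2}
-\frac1{\langle k\rangle^2\langle\xi\rangle^2\langle l\rangle^2}\Big).
\end{equation}
The associated phase and normal-form symbol are
\[
\Omega^j_{pr}(\xi,l)=p\omega(\xi)+r\omega(l)-j\omega(k),\qquad
\varphi^j_{pr}=b^j_{pr}/\Omega^j_{pr}.
\]

\begin{lemma}\label{phi}
The function $l\varphi^j_{pr}(\xi,l)$ extends smoothly to $\{\xi\ne0\}$. In
particular, $\varphi$ is smooth, real and even on $\{\xi l\neq0\}$.
\end{lemma}

\begin{proof}
On $(0,\infty)$ the function $q$ is strictly decreasing, so $\omega$ is
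strictly subadditive there. Also $0<\omega'(\xi)<\sqrt2=\omega'(0)$ for
$\xi\ne0$. Hence if $\xi lk\ne0$, the numbers $|\omega(\xi)|$, $|\omega(l)|$,
$|\omega(k)|$ satisfy the strict triangle inequalities, and $\Omega\neq0$.

On the line $l=0$ we have $\Omega=(p-j)\omega(\xi)$. This vanishes only for
$j=p$, and then $\partial_l\Omega=r\sqrt2-p\omega'(\xi)\ne0$, so $l/\Omega$ is
smooth. On the line $k=0$ we have $\Omega=(p-r)\omega(\xi)$. This vanishes only
for $p=r$, and then $\partial_l\Omega=p\omega'(\xi)-j\sqrt2\ne0$. In that case
$b$ vanishes on the same line by \eqref{b}, so $b/\Omega$ is smooth.
\end{proof}

\subsection{\textbf{Formal expansion}}
Insert $u_j=\eps A_j(X_j,\theta)E_j+\cc+\eps^2(\cdots)$ into \eqref{sys}. The
terms of order $\eps^2E_j^2$ and the nonoscillating terms of order $\eps^3$
show that the $j$-th packet forces, in the component $r$, the second harmonic
and the mean flow
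\[
\eps^2\varphi^r_{jj}(k_0,k_0)A_j^2E_j^2+\cc,\qquad
2\eps^2\varphi^r_{jj}(k_0,-k_0)|A_j|^2.
\]
Let $i\tau$ be the symbol of $S_3$. The self-interaction terms of order
$\eps^3E_j$ then give \eqref{NLS} with
\begin{equation}\label{gamma}
\begin{split}
\gamma_j=3\tau^j_{jjj}(k_0,k_0,-k_0)+\sum_r\Big(
&2b^j_{jr}(-k_0,2k_0)\varphi^r_{jj}(k_0,k_0)\\
&+4b^j_{jr}(k_0,0)\varphi^r_{jj}(k_0,-k_0)\Big).
\end{split}
\end{equation}
This is the derivation of \cite[Section 3]{LLP}, written with $h$ in place of
$\rho$. The substitution $\rho=e^h-1$ takes formal solutions to formal
solutions and does not change the term of order $\eps$. Both variables
therefore lead to the same equations \eqref{NLS}. Below we use only the
definition \eqref{gamma}.

\section{\textbf{The higher harmonics}}

Let $0<\delta<k_0/10$, to be fixed shortly in terms of $k_0$, and set
\[
d(k)=\big||k|-k_0\big|,\qquad I=\{k:d(k)\le\delta\},\qquad
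\chi=\mathbf 1_I,\qquad P=\chi(D).
\]
Throughout this section $z=Pz$ is real-valued. We seek
$\Phi=\Phi_2+\Phi_3+\Phi_4$, with $\Phi_n$ an $n$-linear multiplier, and write
$\Psi(z)=z+\Phi(z)$. The expression that we need to control is
\begin{equation}\label{G}
\mathcal G(z)=\Lambda\Phi(z)-\Phi'(z)\Lambda z+\big(1-\Phi'(z)P\big)N(\Psi(z)).
\end{equation}
Note that $PQ(z,z)=0$, by the support of $\widehat z$. The part of $\mathcal G$
of degree $n\le4$ in $z$ is therefore
$\Lambda\Phi_n(z)-\Phi_n'(z)\Lambda z+H_n(z)$, where
\begin{align*}
H_2&=Q(z,z),\qquad H_3=2Q(z,\Phi_2)+S_3(z),\\
H_4&=2Q(z,\Phi_3)+Q(\Phi_2,\Phi_2)+3S_3(z,z,\Phi_2)+S_4(z)-\Phi_2'(z)PH_3.
\end{align*}
If $H_n$ and $\Phi_n$ have symbols $i\eta_n$ and $\varphi_n$, this part has the
symbol
\[
i(\eta_n-\Omega_n\varphi_n),\qquad
\Omega_n=\sum_{i=1}^np_i\omega(k_i)-j\omega(k).
\]

The domain of these symbols is a finite union of \emph{boxes}. A box is given
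by indices $p_i$ and signs $\sigma_i$, and consists of the points with
$|k_i-\sigma_ik_0|\le\delta$ for all $i$. Put
\[
\alpha=\sum\sigma_i,\qquad\beta=\sum p_i\sigma_i,
\]
so that $\alpha\equiv\beta\equiv n\pmod2$. At the center of the box,
$\Omega_n=\beta\omega_0-j\omega(\alpha k_0)$. We call a box \emph{exceptional}
if
\[
n=3,\ |\alpha|=1,\qquad\text{or}\qquad n=4,\ \alpha=\beta=0.
\]
For $n=2,3,4$ in turn, we define
\[
\varphi_n=0\ \text{ on exceptional boxes},\qquad
\varphi_n=\eta_n/\Omega_n\ \text{ on all other boxes}.
\]

The division is legitimate. For $n=2$ it gives the smooth symbol $\varphi$ of
Lemma \ref{phi}. For $n=3,4$ and $2\le|\alpha|\le4$, the bounds $1<q\le\sqrt2$
and the monotonicity of $q$ give
\[
|\alpha|-2<\frac{|\alpha|}{\sqrt2}<\frac{|\omega(\alpha k_0)|}{\omega_0}
<|\alpha|.
\]
Since $\beta\equiv\alpha\pmod 2$, the phase $\Omega_n$ is nonzero at the
center. The same is clear if $\alpha=0\neq\beta$. We fix $\delta$ so small that
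$\Omega_3$ and $\Omega_4$ do not vanish on any nonexceptional box.

By induction, each $\varphi_n$ is bounded, real and even, and each $\eta_n$ is
bounded, real and odd. The symbols $\eta_3$ and $\varphi_3$ are smooth on each
box. The symbol $\eta_4$ contains the cutoff $\chi$, but is smooth near each
center. Finally $P\Phi(z)=0$, because $\varphi_n=0$ on all boxes with
$|\alpha|=1$.

We record two elementary bounds. If the symbol of $M$ is
$\lesssim\sum_id(k_i)^a$ on $I^n$, then Young's inequality gives
\begin{equation}\label{young}
\|M(z)\|\lesssim\|\widehat z\|_{L^1}^{n-1}\|d^a\widehat z\|.
\end{equation}
Also, since $d^2\lesssim w$ and $d\le\eps+\eps^{-1}d^2$,
\begin{equation}\label{dz}
\|d^2\widehat z\|\lesssim\|Lz\|,\qquad
\|d\widehat z\|\lesssim\eps\|z\|+\eps^{-1}\|Lz\|.
\end{equation}

\begin{lemma}\label{harm}
Assume that $\|z\|\lesssim\eps^{1/2}$ and $\|\widehat z\|_{L^1}\lesssim\eps$.
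Then
\begin{gather}
\|\Phi(z)\|_{H^m}\lesssim\eps^{3/2},\qquad
\|\widehat{\Phi(z)}\|_{L^1}\lesssim\eps^2,\qquad
\|\Phi'(z)Pf\|_{H^m}\lesssim\eps\|f\|,\label{Phi}\\
\|PN(\Psi(z))-PH_3(z)\|\lesssim\eps^{7/2},\label{PN}\\
\|L\mathcal G(z)\|\lesssim\eps^2\|Lz\|+\eps^{9/2}.\label{LG}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{Phi} follow from Young's inequality. Expand $N(\Psi(z))$ and
$\mathcal G(z)$ in powers of $z$. By \eqref{multi} and summation of a geometric
series, the terms of degree at least $n$ have $H^m$ norm
$\lesssim\eps^{n-1/2}$. The case $n=4$ gives \eqref{PN}. The case $n=5$ shows
that for \eqref{LG} we need only consider $H_3$ and $H_4$ on the exceptional
boxes, since all other terms of degree at most four cancel.

On an exceptional cubic box,
$w(k)\lesssim d(k)^2\lesssim\sum_id(k_i)^2$. By \eqref{young} and \eqref{dz},
its contribution to \eqref{LG} is $\lesssim\eps^2\|Lz\|$.

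On an exceptional quartic box, $\alpha=\beta=0$ means that
$\sum_{i:\,p_i=p}\sigma_i=0$ for both values of $p$. So a permutation of the
arguments that preserves the $p_i$ takes the center to its negative. Since
$\eta_4$ is both symmetric and odd, it vanishes at the center. Hence
$|\eta_4|\lesssim\sum_id(k_i)$ on the box, and the contribution to \eqref{LG}
is
\[
\lesssim\eps^3\|d\widehat z\|\lesssim\eps^{9/2}+\eps^2\|Lz\|.\qedhere
\]
\end{proof}

\section{\textbf{The error equation and reduction of Theorem \ref{main}}}

\subsection{\textbf{Reduction to two estimates}}
Let $\Pi$ be the Fourier cutoff to $|K|\le\delta/\eps$, where $K$ is dual to
$X$, and put
\[
z^0_j=\eps(\Pi A_j)(X_j,\theta)E_j+\cc
\]
Then $z^0=Pz^0$. By scaling, for all $t\in[0,T_0/\eps^2]$,
\begin{equation}\label{z0}
\|z^0\|\lesssim\eps^{1/2},\qquad\|\widehat{z^0}\|_{L^1}\lesssim\eps,\qquad
\|Lz^0\|\lesssim\eps^{5/2}.
\end{equation}
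Let $u$ solve \eqref{sys} with the smooth datum $u(0)=\Psi(z^0(0))$, and define
\[
z=Pu,\qquad R=u-\Psi(z),\qquad W=L(u-\Phi(z))=Lz+LR.
\]
Then $W\in C_tH^1\cap C^1_tL^2$, $z(0)=z^0(0)$ and $R(0)=0$. In particular
$\|W(0)\|\lesssim\eps^{5/2}$. Since $PR=0$, and since
$w\gtrsim\langle k\rangle^m$ outside $I$, we have
\begin{equation}\label{coerc}
Lz=PW,\qquad LR=(1-P)W,\qquad\|Lz\|+\|R\|_{H^m}\lesssim\|W\|.
\end{equation}

\begin{proposition}\label{boot}
Suppose that $u$ exists on $[0,t_*]$, where $t_*\le T_0/\eps^2$, and that on
this interval
\begin{equation}\label{hyp}
\|W\|\le\eps^2,\qquad\|z-z^0\|\le\eps.
\end{equation}
Then on the same interval, with constants independent of $t_*$,
\[
\mathrm{(a)}\ \ \|W\|\lesssim\eps^{5/2},\qquad\qquad
\mathrm{(b)}\ \ \|z-z^0\|\lesssim\eps^{3/2}.
\]
\end{proposition}

By \eqref{z0}, the hypothesis \eqref{hyp} implies $\|z\|\lesssim\eps^{1/2}$ and
$\|\widehat z\|_{L^1}\lesssim\eps$. So Lemma \ref{harm} applies, and with
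\eqref{coerc} it gives
\begin{equation}\label{sizes}
\|u\|_{H^m}\lesssim\eps^{1/2},\qquad\|z\|_*+\|u\|_*\lesssim\eps,\qquad
\|u-z\|_*+\|R\|_{H^m}\lesssim\eps^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{boot}]
For small $\eps$, the inequalities \eqref{hyp} hold strictly at $t=0$, and the
proposition improves both of them. While they hold, $u$ is small in $H^m$ and
can be continued. So $u$ exists on $[0,T_0/\eps^2]$ and satisfies (a) and (b)
there. Consequently
\[
\|u-z^0\|_{H^m}\lesssim\|z-z^0\|+\|\Phi(z)\|_{H^m}+\|R\|_{H^m}
\lesssim\eps^{3/2}.
\]
We return to $(\rho,v)$ through \eqref{diag}. By \eqref{multi}, \eqref{dz} and
\eqref{z0},
\[
\|\rho-h\|_{H^m}\lesssim\|h\|_*\|h\|_{H^m}\lesssim\eps^{3/2},\qquad
\|(q(D)-q(k_0))z^0\|_{H^m}\lesssim\|d\widehat{z^0}\|\lesssim\eps^{3/2}.
\]
Thus $(\rho,v)$ is within $C\eps^{3/2}$ in $H^m$ of the expression
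\eqref{ansatz} with $\Pi A_j$ in place of $A_j$. Removing $\Pi$ changes that
expression in $H^s$ by at most
\[
C\eps^{1/2}\sum_j\big\|\mathbf 1_{|K|>\delta/\eps}\langle k_0+\eps K\rangle^s
\widehat{A_j}\big\|\lesssim\eps^{s+1/2}.\qedhere
\]
\end{proof}

\subsection{\textbf{The error equation}}
From now on we assume \eqref{hyp}.

\begin{lemma}\label{eqs}
The functions $W$ and $z$ satisfy
\begin{align}
\partial_tW&=\Lambda W+2LQ(z,R)-v(u-z)\partial_xW
+\OO(\eps^2\|W\|+\eps^{9/2}),\label{W1}\\
\partial_tW&=\Lambda W-v(u)\partial_xW+\OO(\eps\|W\|+\eps^{9/2}),\label{W2}\\
\partial_tz&=\Lambda z+PH_3(z)+\OO(\eps\|W\|+\eps^{7/2}).\label{zeq}
\end{align}
\end{lemma}

\begin{proof}
Write $\Psi=\Psi(z)$ and $\Delta=N(u)-N(\Psi)$. Since
$\partial_tz=\Lambda z+PN(u)$, the definition \eqref{G} gives
\begin{equation}\label{exact}
\partial_tW=\Lambda W+L\mathcal G(z)+L\Delta-L\Phi'(z)P\Delta.
\end{equation}
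We have
\begin{equation}\label{2Q}
2Q(z,R)=-v(z)\partial_xR-v(R)\partial_xz+2S_2(z,R),
\end{equation}
and therefore
\[
\Delta=2Q(z,R)-v(u-z)\partial_xR+F,
\]
where
\[
F=-v(R)\partial_x\Phi(z)+S(\Psi+R)-S(\Psi)-2S_2(z,R).
\]
By \eqref{multi} and \eqref{sizes}, $\|F\|_{H^m}\lesssim\eps^2\|W\|$ and
$\|\Delta\|\lesssim\eps\|W\|$. Together with \eqref{PN}, the second bound
proves \eqref{zeq}. Together with \eqref{Phi}, it shows that the last term of
\eqref{exact} is $\OO(\eps^2\|W\|)$.

For a scalar function $g$, \eqref{comm} and \eqref{coerc} give
\[
L(g\,\partial_xR)=g\,\partial_xW-g\,\partial_xPW+[L,g]\partial_xR
=g\,\partial_xW+\OO(\|g\|_*\|W\|).
\]
Taking $g=v(u-z)$ and using \eqref{LG}, we obtain \eqref{W1}. Taking $g=v(z)$
in \eqref{2Q} gives $2LQ(z,R)=-v(z)\partial_xW+\OO(\eps\|W\|)$, and \eqref{W2}
follows.
\end{proof}

\section{\textbf{The normal-form transformation and the energy estimate}}

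Only the term $2LQ(z,R)$ in \eqref{W1} can make $W$ grow faster than at the
rate $\eps^2$. By \eqref{coerc} and \eqref{hyp},
$\|Q(Lz,R)\|\lesssim\|Lz\|\|R\|_{H^m}\lesssim\eps^2\|W\|$. Since
$\widehat R=(1-\chi)\widehat W/w$, we get
\begin{equation}\label{T}
2LQ(z,R)=T(z)W+\OO(\eps^2\|W\|),
\end{equation}
where $(z,W)\mapsto T(z)W$ is the bilinear multiplier with symbol
\[
2i\,b^j_{pr}(\xi,l)\,\kappa(\xi,l),\qquad
\kappa(\xi,l)=\frac{w(\xi+l)-w(\xi)}{w(l)}\,(1-\chi(l)).
\]
Here $\xi\in I$ is the wave number of $z$ and $l$ is that of $W$. Let
$\mathcal C(z)W$ be the bilinear multiplier with the real even symbol
$c=-2\varphi\kappa$, and let
\[
\mathcal K(z)=\mathcal C(z)+\mathcal C(z)^*.
\]
Since $i\Omega c=-2ib\kappa$, we have
$\mathcal C(\Lambda z)+[\mathcal C(z),\Lambda]=-T(z)$. Adding the adjoint
identity gives
\begin{equation}\label{homol}
\mathcal K(\Lambda z)+[\mathcal K(z),\Lambda]=-T(z)-T(z)^*.
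\end{equation}

\begin{lemma}\label{K}
For real $z=Pz$ we have $\mathcal K(z)=\Gamma+\mathcal K_{-1}$, where $\Gamma$
is multiplication by a real symmetric matrix function, and
\[
\|\Gamma\|_{W^{1,\infty}}+\|\mathcal K_{-1}\|_{L^2\to H^1}
\lesssim\|\widehat z\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The polynomial $w(\xi+l)-w(\xi)$ is divisible by $l$, and $w\gtrsim1$ outside
$I$. So Lemma \ref{phi} shows that $c$ is bounded on bounded subsets of
$I\times\R$.

For large $|l|$, $q(l)=1+O(l^{-2})$ is a smooth function of $1/l$, up to and
including $1/l=0$. Hence $\kappa$ and $b/l$ are smooth functions of
$(\xi,1/l)$ there. If $j=r$, then so is $\Omega$, and its value at $1/l=0$ is
$p\omega(\xi)-j\xi$, which is nonzero because $q>1$. If $j\ne r$, then so is
$\Omega/l$, with value $r-j\neq0$. Taylor expansion in $1/l$ gives
\[
c(\xi,l)=l\,c_1(\xi)+c_0(\xi)+c_{-1}(\xi,l),\qquad
|c_{-1}|\lesssim\langle l\rangle^{-1}\quad\text{on }I\times\R.
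\]
Here $c_1$ and $c_0$ are bounded and real, $c_1$ is odd, $c_0$ is even, and
$c_1=0$ unless $j=r$. It follows that
\[
\mathcal C(z)=f\partial_x+g+\mathcal C_{-1},
\]
where $f$ and $g$ are real matrix functions, $f$ is diagonal, and
$\|f\|_{W^{2,\infty}}+\|g\|_{W^{1,\infty}}\lesssim\|\widehat z\|_{L^1}$. Since
$\langle\xi+l\rangle\sim\langle l\rangle$ for $\xi\in I$, Young's inequality
shows that both $\mathcal C_{-1}$ and its adjoint map $L^2$ to $H^1$ with norm
$\lesssim\|\widehat z\|_{L^1}$. Take $\Gamma=g+g^T-\partial_xf$ and
$\mathcal K_{-1}=\mathcal C_{-1}+\mathcal C_{-1}^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}\,(a)]
Define the energy
\[
\mathcal E=\|W\|^2+\langle\mathcal K(z)W,W\rangle.
\]
By Lemma \ref{K}, $\mathcal E=(1+O(\eps))\|W\|^2$. Let $O(Z)$ denote any
quantity bounded by a constant times $Z=\eps^2\|W\|^2+\eps^{9/2}\|W\|$.

We use \eqref{W1} and \eqref{T}, and integrate the transport term by parts.
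Since $\|\partial_xv(u-z)\|_{L^\infty}\lesssim\eps^2$, this gives
\[
\frac d{dt}\|W\|^2=2\langle T(z)W,W\rangle+O(Z).
\]
For the correction we use \eqref{W2} and \eqref{homol}:
\begin{align*}
\frac d{dt}\langle\mathcal K(z)W,W\rangle={}&-2\langle T(z)W,W\rangle
+\langle\mathcal K(\partial_tz-\Lambda z)W,W\rangle\\
&-2\langle\mathcal K(z)W,v(u)\partial_xW\rangle+O(Z).
\end{align*}
By \eqref{zeq}, $\|\partial_tz-\Lambda z\|\lesssim\eps^{5/2}$. This function
has Fourier support in $I$, so the second term is $O(Z)$ by Lemma \ref{K}. In
the third term, with $v=v(u)$, integration by parts gives
\[
\langle\mathcal K(z)W,v\partial_xW\rangle
=-\tfrac12\langle\partial_x(v\Gamma)W,W\rangle
-\langle\partial_x(v\mathcal K_{-1}W),W\rangle=O(Z),
\]
because $\|v\|_{W^{1,\infty}}\lesssim\eps$. The terms containing $T(z)$ cancel
in the sum, and we obtain
\[
\frac{d\mathcal E}{dt}\lesssim Z\lesssim\eps^2(\mathcal E+\eps^5).
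\]
Since $\mathcal E(0)\lesssim\eps^5$ and $\eps^2t_*\le T_0$, Gronwall's
inequality gives $\mathcal E\lesssim\eps^5$.
\end{proof}

\section{\textbf{The error estimate for the envelopes}}

It remains to prove Proposition \ref{boot}\,(b). Write
\[
z_j=\eps a_j(X,\theta)E_j+\cc,\qquad a_j=\Pi a_j.
\]
Norms of envelopes are taken in the variable $X$. The bound
$\|\widehat z\|_{L^1}\lesssim\eps$ gives $\|a_j\|_{L^\infty}\lesssim1$.

\subsection{\textbf{The envelope equations}}
By part (a), the remainder in \eqref{zeq} is $\OO(\eps^{7/2})$, and
\eqref{dz} gives $\|d\widehat z\|\lesssim\eps^{3/2}$. The positive frequencies
of $PH_3(z)$ come from the boxes with $\alpha=1$. On such a box,
$\chi(k)\eta_3$ differs from its value at the center by $O(\sum_id(k_i))$. By
\eqref{young}, replacing it by that value costs another $\OO(\eps^{7/2})$. We
divide by $\eps^3E_j$ and change variables to $(X,\theta)$, which multiplies
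$L^2$ norms by $\eps^{1/2}$. The result is
\begin{equation}\label{env}
\partial_\theta a_j=\mathcal L_ja_j
+\sum_{\nu}e^{i\nu\omega_0\theta/\eps^2}C_{j,\nu}(a)+\OO(\eps),\qquad
\mathcal L_j=\frac{ij}{\eps^2}\big(\omega(k_0+\eps D_X)-\omega_0\big).
\end{equation}
Here $\nu=\beta-j$ runs over a finite set of integers, and each $C_{j,\nu}$ is
a cubic polynomial in $a$ and $\bar a$ with fixed coefficients.

The conditions $\alpha=1$ and $\beta=j$ say that the $\sigma_i$ with $p_i=j$
sum to $1$, while those with $p_i=-j$ sum to $0$. Hence
\[
C_{j,0}(a)=i\gamma_j|a_j|^2a_j+i\tilde\gamma_j|a_{-j}|^2a_j
\]
for a real constant $\tilde\gamma_j$. The first coefficient is three times the
value of $\eta_3$ at $(k_0,k_0,-k_0)$ with all indices equal to $j$. Since
$H_3=2Q(z,\Phi_2)+S_3(z)$, this is exactly the constant \eqref{gamma}.

\subsection{\textbf{Comparison with the NLS equations}}
In the variables $(X,\theta)$ we have $X_j=X+jc_g\theta/\eps$, and we recall
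that $c_g>0$. Put
\[
\tilde A_j=A_j(X_j,\theta),\qquad
J_j=\int_{-\infty}^{X_{-j}}|A_{-j}(Y,\theta)|^2\,dY,
\]
and define
\begin{equation}\label{corr}
\tilde a_j=\tilde A_j-\eps\,\frac{ij\tilde\gamma_j}{2c_g}\,J_j\tilde A_j
+\eps^2\sum_{\nu\ne0}\frac{e^{i\nu\omega_0\theta/\eps^2}}{i\nu\omega_0}\,
C_{j,\nu}(\tilde A).
\end{equation}
The function $J_j$ is bounded, and $\partial_XJ_j$ is bounded in $H^3$.
Therefore
\begin{equation}\label{close}
\|\tilde a_j-\tilde A_j\|_{H^3}\lesssim\eps.
\end{equation}

We claim that $\tilde a$ also satisfies \eqref{env}. Let
$\mathcal D_j=\partial_\theta-jc_g\eps^{-1}\partial_X$. Since $\omega'''$ is
bounded on $\R$, Taylor's formula and \eqref{close} give
\[
(\partial_\theta-\mathcal L_j)\tilde a_j
=\mathcal D_j\tilde a_j+\frac{ij}2\omega''(k_0)\partial_X^2\tilde A_j+\OO(\eps).
\]
We apply $\mathcal D_j$ to the three terms of \eqref{corr}.
\begin{itemize}
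\item The first gives $(\partial_\theta A_j)(X_j,\theta)$. By \eqref{NLS}, this
combines with the second derivative above to give
$i\gamma_j|\tilde A_j|^2\tilde A_j$.
\item By \eqref{NLS}, $\|\partial_\theta A_{\pm1}\|\lesssim1$, and so
$\|\partial_\theta|A_{-j}|^2\|_{L^1}\lesssim1$. Thus
$\mathcal D_jJ_j=-2jc_g\eps^{-1}|\tilde A_{-j}|^2$ up to a bounded function,
and the second term gives
$i\tilde\gamma_j|\tilde A_{-j}|^2\tilde A_j+\OO(\eps)$.
\item Since $\|\mathcal D_jC_{j,\nu}(\tilde A)\|\lesssim\eps^{-1}$, the third
gives $\sum_{\nu\ne0}e^{i\nu\omega_0\theta/\eps^2}C_{j,\nu}(\tilde A)
+\OO(\eps)$.
\end{itemize}
By \eqref{close}, $C_{j,\nu}(\tilde A)=C_{j,\nu}(\tilde a)+\OO(\eps)$, and the
claim follows.

\begin{proof}[Proof of Proposition \ref{boot}\,(b)]
The operator $\mathcal L_j$ generates a unitary group on $L^2$. Both $a$ and
$\tilde a$ are bounded in $L^\infty$, so
$\|C_{j,\nu}(a)-C_{j,\nu}(\tilde a)\|\lesssim\|a-\tilde a\|$. Moreover
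$a_j(0)=\Pi A_j(0)$, so $\|a(0)-\tilde a(0)\|\lesssim\eps$. Duhamel's formula
now gives
\[
\|(a-\tilde a)(\theta)\|\lesssim\eps
+\int_0^\theta\|(a-\tilde a)(\theta')\|\,d\theta',\qquad
0\le\theta\le\eps^2t_*.
\]
By Gronwall's inequality and \eqref{close}, $\|a-\tilde A\|\lesssim\eps$.
Returning to the variable $x$, we conclude that
\[
\|z-z^0\|\lesssim\eps^{1/2}\|\Pi(a-\tilde A)\|\lesssim\eps^{3/2}.
\]
This proves Proposition \ref{boot}, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
The choice of $u(0)$ entered only through its regularity and the bounds
$\|W(0)\|\lesssim\eps^{5/2}$ and $\|z(0)-z^0(0)\|\lesssim\eps^{3/2}$. So the
conclusion persists if we add to $u(0)$ any real function in $H^{m+1}$ whose
$H^m$ norm is $O(\eps^{5/2})$.
\end{remark}

\end{document}
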